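\documentclass[10pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\RO}{RO}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cat}{{}^\smallfrown}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\begin{document}
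\title[Small forcing and trees of names]{Small forcing, trees of names and the tree property at \texorpdfstring{$\aleph_{\omega+1}$}{aleph omega+1}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a model in which the tree property holds at $\aleph_{\omega+1}$, while every atomless forcing of size less than $\aleph_\omega$ adds an $\aleph_{\omega+1}$-Souslin tree. This answers two questions of Hayut and Magidor. We also show that the tree property at $\aleph_{\omega+1}$ can be made indestructible under $\aleph_{\omega+1}$-closed forcing.
\end{abstract}
\maketitle

\section{Introduction}
Small forcing preserves weak compactness. It is less clear what it does to the tree property at an accessible cardinal, where the names for the nodes in a single level may be too many to form a level themselves. We study this problem at $\aleph_{\omega+1}$. The consistency of the tree property at this cardinal is due to Magidor and Shelah \cite{MagidorShelah}, and Sinapova \cite{Sinapova} and Neeman \cite{Neeman} obtained it from $\omega$ many supercompact cardinals.

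Cummings, Foreman and Magidor \cite{CFM} showed that a small forcing can add a weak square sequence, and Rinot \cite{Rinot} showed that a small cofinality preserving forcing can introduce a special $\aleph_{\omega_1+1}$-Aronszajn tree. In neither case is the ground model shown to have the tree property. The closest result to ours is due to Hayut and Magidor \cite{HMdestruct}, who built a model in which the tree property holds at $\aleph_{\omega+1}$ and fails after forcing with $\Col(\omega,\omega_1)$. Their proof depends on the collapse of $\omega_1$. They asked whether a small forcing that preserves cardinals can have the same effect, and whether a single Cohen real can \cite[Questions 2 and 3]{HMdestruct}. For related preservation and destruction results at $\aleph_2$, see \cite{HonzikStejskalova, HLS, LHS}.

We answer both questions positively. In fact, one model works for all small forcing notions at once. A forcing is \emph{atomless} if every condition has two incompatible extensions.

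\begin{theorem}\label{thm:main}
It is consistent, relative to $\omega$ many supercompact cardinals, that $\aleph_\omega$ is a strong limit, the tree property holds at $\aleph_{\omega+1}$, and every atomless forcing of size less than $\aleph_\omega$ adds an $\aleph_{\omega+1}$-Souslin tree.
\end{theorem}

The theorem applies to Cohen forcing, and also to forcing notions that add no reals, such as $\Add(\omega_n,1)$. Its proof requires a preservation result, which settles another problem left open in \cite[Section 4]{HMdestruct}.

\begin{theorem}\label{thm:closed}
It is consistent, relative to $\omega$ many supercompact cardinals, that $\aleph_\omega$ is a strong limit and the tree property holds at $\aleph_{\omega+1}$ in every extension by an $\aleph_{\omega+1}$-closed forcing.
\end{theorem}

Our method comes from \cite[Section 5]{HMladder}, where Hayut and Magidor separate at $\aleph_2$ two branch principles that are equivalent at inaccessible cardinals. Following a scheme of Kunen \cite{Kunen}, they add a counterexample to the stronger principle by initial segments, so that one more forcing makes the iteration closed. A perfect tree of conditions then shows that the additional forcing creates no branches, and so the weaker principle survives. We use this method to separate the tree property from the tree property for \emph{names} of trees.

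The difficulty is that the perfect tree must have $\aleph_{\omega+1}$ many branches with lower bounds, while a level of our counterexample has room for only $\aleph_\omega$ many nodes. We overcome this by confining the $n$-th round of splitting to a Boolean value $a_n$, where the values $a_n$ decrease to $0$. The resulting names are all different, but few of their interpretations are.

In Section \ref{sec:prelim} we recall some facts about closed forcing. In Section \ref{sec:names} we derive the conclusion of Theorem \ref{thm:main} from that of Theorem \ref{thm:closed}. In Section \ref{sec:down} we prove Theorem \ref{thm:closed}.

\section{Closed forcing and branches}\label{sec:prelim}
Everything in this section is known. Throughout the paper, $\mu$ is a singular strong limit cardinal of countable cofinality and $\lambda=\mu^+$. We fix an increasing sequence $\langle\mu_n\mid n<\omega\rangle$ of infinite cardinals with limit $\mu$. By K\"onig's theorem, $|\prod_n\mu_n|\geq\lambda$.

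A forcing is \emph{$\lambda$-closed} if decreasing sequences of length less than $\lambda$ have lower bounds, and \emph{$\lambda$-distributive} if it adds no sequences of ordinals of length less than $\lambda$. When we look for branches in a $\lambda$-tree, we assume that its $\alpha$-th level is a subset of $\{\alpha\}\times\mu$ containing $(\alpha,0)$, and we view a cofinal branch as a function $b\colon\lambda\to\mu$. For a nonempty set $X$, the forcing $\Col(\lambda,X)$ is ${}^{<\lambda}X$ ordered by end extension. We identify its generic filter with a function from $\lambda$ to $X$.

For the following two facts see \cite{Cummings}; the second one is treated in Section 14 there.

\begin{fact}\label{fact:mutual}
A set of ordinals that belongs to two mutually generic extensions of $V$ belongs to $V$.
\end{fact}

\begin{fact}\label{fact:absorb}
If $\theta^{<\lambda}=\theta\geq\lambda$ and $\bQ$ is a $\lambda$-closed forcing of size at most $\theta$, then $\bQ\times\Col(\lambda,\theta)$ is forcing equivalent to $\Col(\lambda,\theta)$.
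\end{fact}

We will use Laver's termspace forcing in a concrete form. For a complete Boolean algebra $\bB$, let $X[\bB]$ be the set of functions $x\colon X\to\bB$ whose values are pairwise disjoint and have join $1$. We regard these as the $\bB$-names for elements of $X$, and write $x^g$ for the interpretation of $x$ by a generic filter $g$. Sequences of such names are interpreted pointwise.

\begin{fact}[{see \cite[Section 22]{Cummings}}]\label{fact:term}
If $|\bB|<\lambda$, then $(a,r)\mapsto(a,r^{\dot g})$ is a projection from $\bB\times\Col(\lambda,X[\bB])$ to $\bB\ast\dot\Col(\lambda,X)$.
\end{fact}

Thus, if $g\times F$ is generic for the product, then $F^g$ is generic over $V[g]$ for $\Col(\lambda,X)^{V[g]}$. Conversely, every such generic function has the form $F^g$ in a further forcing extension.

The next lemma is a special case of a branch lemma from \cite[Section 2]{MagidorShelah}. We include the proof, since Lemma \ref{lem:branch} elaborates on it.

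\begin{lemma}[Magidor--Shelah]\label{lem:MS}
Let $|\bA|<\mu$, let $\bR$ be $\lambda$-closed, and let $g\times H\subseteq\bA\times\bR$ be generic. If $\cT\in V[g]$ is a $\lambda$-tree, then every cofinal branch of $\cT$ in $V[g][H]$ belongs to $V[g]$.
\end{lemma}
\begin{proof}
Suppose that $(s,r)$ forces $\dot b$ to be a cofinal branch outside $V[g]$. Say that $r_0,r_1\leq r$ are \emph{separated below $\delta$} if for densely many $s'\leq s$ there is $\gamma<\delta$ such that $(s',r_0)$ and $(s',r_1)$ force different values on $\dot b(\gamma)$.

Any $r_0,r_1\leq r$ have extensions that are separated below some $\delta<\lambda$. Indeed, let $s'\leq s$. There are $s''\leq s'$, $\gamma<\lambda$ and two extensions of $r_0$ which, together with $s''$, force different values on $\dot b(\gamma)$. Otherwise $(s',r_0)$ would force that $\dot b$ can be computed from $g$. Extend $(s'',r_1)$ to decide $\dot b(\gamma)$, and keep an extension of $r_0$ that disagrees with this decision. By the closure of $\bR$ we can repeat this for every $s'\leq s$.

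Now construct $r_\sigma\leq r$ for $\sigma\in\bigcup_n\prod_{i<n}\mu_i$, decreasing along end extension, so that distinct sequences of the same length receive separated conditions. There are only $\mu$ many pairs, so they are all separated below a single $\delta<\lambda$. For $f\in\prod_n\mu_n$, pick $s_f\leq s$ and a lower bound $r_f$ of $\langle r_{f\restriction n}\mid n<\omega\rangle$ such that $(s_f,r_f)\Vdash\dot b(\delta)=\xi_f$ for some $\xi_f<\mu$. There are $f\neq f'$ with $(s_f,\xi_f)=(s_{f'},\xi_{f'})$. Then some extension of $s_f$ forces $(\delta,\xi_f)$ to have two predecessors on the same level, which is impossible.
\end{proof}

\section{Trees of names}\label{sec:names}
This section is devoted to the following theorem.

\begin{theorem}\label{thm:transfer}
Assume that there is no measurable cardinal below $\mu$, and that the tree property holds at $\lambda$ in every extension by a $\lambda$-closed forcing. Then there is a $\lambda$-distributive forcing extension in which the tree property holds at $\lambda$ and every atomless forcing of size less than $\mu$ adds a $\lambda$-Souslin tree.
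\end{theorem}

Since $\mu$ is a strong limit, there are $\mu$ many atomless posets whose underlying set is an ordinal below $\mu$. Let $\bB$ be the Boolean completion of their disjoint sum. Then $\bB$ is atomless and has a dense subset of size $\mu$, so it is $\lambda$-c.c. In a $\lambda$-distributive extension, $\bB$ is still complete, and every atomless forcing of size less than $\mu$ is still equivalent to the part of $\bB$ below some element. So it is enough to arrange that $\bB$ adds a $\lambda$-Souslin tree.

A \emph{string} is a function $t\colon\alpha\to\bB$, where $\alpha=\len t<\lambda$. We regard $t$ as the name for the element of ${}^\alpha2$ whose $\xi$-th coordinate is $1$ with Boolean value $t(\xi)$. Every name for an element of ${}^\alpha2$ is forced to be equal to a unique string. For $a\in\bB$, the string $a\wedge t$ is defined pointwise. For any sequences $x,y$ with $\len x\leq\len y$, let
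\[x\ast y=x\cup\bigl(y\restriction[\len x,\len y)\bigr).\]

Our forcing consists of $\bB$-names for conditions in Kunen's forcing for adding a homogeneous Souslin tree \cite{Kunen}.

\begin{definition}
Let $\gamma<\lambda$. A set $S\subseteq{}^{\leq\gamma}2$ is a \emph{homogeneous tree of height $\gamma+1$} if:
\begin{enumerate}
\item $|S|<\lambda$, $S$ is closed under initial segments, and $S\cap{}^\gamma2\neq\emptyset$.
\item If $x\in S$ and $\len x<\gamma$, then $x\cat\langle0\rangle,x\cat\langle1\rangle\in S$.
\item If $x,y\in S$ and $\len x\leq\len y$, then $x\ast y\in S$.
\end{enumerate}
\end{definition}

\begin{definition}
A condition in $\bP$ is a pair $p=(\gamma_p,\dot S_p)$, where $\gamma_p<\lambda$ and $\dot S_p$ is a $\bB$-name forced to be a homogeneous tree of height $\gamma_p+1$. We identify names that are forced to be equal. Let $q\leq p$ if $\gamma_q\geq\gamma_p$ and $\Vdash_\bB\dot S_q\cap{}^{\leq\gamma_p}2=\dot S_p$. For a string $t$, we write $t\in p$ if $\Vdash_\bB t\in\dot S_p$.

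If $G\subseteq\bP$ is generic, let $\dot S$ be the $\bB$-name for $\bigcup_{p\in G}\dot S_p$. Let $\bT$ be the set of strings $t\in V$ such that $t\in p$ for some $p\in G$, ordered by end extension. Finally, in $V$, let
\[\bD=\{(p,t)\mid p\in\bP,\ t\in p,\ \len t=\gamma_p\},\]
ordered coordinatewise.
\end{definition}

Compatible conditions in $\bP$ are comparable, and every condition can be extended by one level. By homogeneity, every $t\in p$ has an extension $t'\in p$ of length $\gamma_p$. Hence $\bD$ is dense in $\bP\ast\dot\bT$. Homogeneity also allows us to transfer tails between strings:
\begin{equation}\label{eq:tails}
\text{if }(p,t),(p,t')\in\bD\text{ and }(q,t\cat u)\leq(p,t)\text{ in }\bD,\text{ then }(q,t'\cat u)\in\bD.
\end{equation}

\begin{lemma}\label{lem:limit}
Let $\langle p_i\mid i<\eta\rangle$ be a strictly decreasing sequence in $\bP$ of limit length $\eta<\lambda$, and let $\delta=\sup_i\gamma_{p_i}$. Let $E$ be a nonempty set of strings of length $\delta$ such that:
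\begin{enumerate}
\item $t\restriction\gamma_{p_i}\in p_i$ for all $t\in E$ and $i<\eta$.
\item $\bB$ forces that the members of $E$ have fewer than $\lambda$ distinct interpretations.
\end{enumerate}
Then the sequence has a lower bound $p$ with $\gamma_p=\delta$ whose top level is forced to be
\[\Bigl\{x\ast t\Bigm| x\in\bigcup\nolimits_i\dot S_{p_i},\ t\in E\Bigr\}.\]
In particular, $(p,t)\in\bD$ for every $t\in E$.
\end{lemma}
\begin{proof}
Work in an extension by $\bB$, where $\lambda$ is still regular. The displayed set has size less than $\lambda$. The proper initial segments of its members belong to $\bigcup_iS_{p_i}$, by (1) and homogeneity. For $x,x'\in\bigcup_iS_{p_i}$, the node $x'\ast(x\ast t)$ is equal to $(x'\ast x)\ast t$ or to $x'\ast t$. So adding the displayed set as a top level gives a homogeneous tree.
\end{proof}

Taking $E$ to be a singleton, we see that $\bD$ is $\lambda$-closed. Therefore $\bP$ and $\bP\ast\dot\bT$ are $\lambda$-distributive, and $\dot S$ names a tree of height $\lambda$ with levels of size less than $\lambda$.

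The next lemma is Kunen's sealing argument, applied to names.

\begin{lemma}\label{lem:souslin}
In $V[G]$, the algebra $\bB$ forces that $\dot S$ is a $\lambda$-Souslin tree.
\end{lemma}
\begin{proof}
Every node splits, so it suffices to show that every maximal antichain is bounded. Suppose that $p_0\in\bP$ forces $\dot A$ to be a $\bB$-name for a maximal antichain of $\dot S$. Say that $p\leq p_0$ \emph{catches} a string $y$ if $p$ forces that $\Vdash_\bB$ ``$y$ extends a member of $\dot A$''.

We first check that if $(p,t)\in\bD$, $p\leq p_0$ and $x\in p$, then there is $(q,t')<(p,t)$ in $\bD$ such that $q$ catches $x\ast t'$. Pass to a generic filter $G$ containing $p$. There is a $\bB$-name for a node of $\dot S$ that extends both $x\ast t$ and a member of $\dot A$. By the $\lambda$-c.c.\ and homogeneity, we may take this name to be a string $y\in\bT$. Choose $q<p$ in $G$ that catches $y$ and satisfies $y\in q$, and lengthen $y$ so that $(q,y)\in\bD$. Then $t'=t\ast y$ is as required, since $x\ast t'=y$.

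For each $p$, fix a set $X_p$ of at most $\mu$ strings in $p$ whose interpretations are forced to exhaust $\dot S_p$. Build a strictly decreasing sequence $\langle(p_i,t_i)\mid i<\mu\cdot\omega\rangle$ in $\bD$, starting at $p_0$, so that for every $n$ and every $x\in X_{p_{\mu\cdot n}}$ there is $i\geq\mu\cdot n$ such that $p_i$ catches $x\ast t_i$. Apply Lemma \ref{lem:limit} with $E=\{\bigcup_it_i\}$ to get a lower bound $p$. Then $p$ forces that every node on level $\gamma_p$ properly extends a member of $\dot A$. So $\dot A$ is bounded by $\gamma_p$.
\end{proof}

The following lemma is the main step of the paper. It is the only place where we use that there is no measurable cardinal below $\mu$.

\begin{lemma}\label{lem:branch}
Forcing with $\bT$ over $V[G]$ adds no new cofinal branch to any $\lambda$-tree.
\end{lemma}
\begin{proof}
Let $H\subseteq\bT$ be generic over $V[G]$, and let $\tau=\bigcup H\colon\lambda\to\bB$. Suppose that $\cT\in V[G]$ is a $\lambda$-tree with a cofinal branch $b\in V[G][\tau]\setminus V[G]$.

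\begin{claim}\label{claim:an}
There is a decreasing sequence $\langle a_n\mid n<\omega\rangle\in V$ of elements of $\bB$ such that $\bigvee_n\neg a_n=1$ and $b\notin V[G][\neg a_n\wedge\tau]$ for every $n$.
\end{claim}
\begin{proof}
For $a\in\bB$, let $\bT_a=\{a\wedge t\mid t\in\bT\}$. Suppose that $c_0,\dots,c_k$ is a partition of $1$. If $t_0,\dots,t_k\in\bT$ have the same length, then their mixture $\bigvee_i(c_i\wedge t_i)$ is in $\bT$. Thus $t\mapsto\langle c_i\wedge t\mid i\leq k\rangle$ is an isomorphism from $\bT$ onto the set of tuples in $\prod_i\bT_{c_i}$ whose entries have the same length. This set is dense, so the functions $c_i\wedge\tau$ are mutually generic over $V[G]$.

Work in $V[G][\tau]$, and let
\[I=\{a\in\bB\mid b\in V[G][\neg a\wedge\tau]\}.\]
Then $I$ is downward closed, $0\in I$ and $1\notin I$. Let $a,a'\in I$ and $c=\neg a\wedge\neg a'$. The models $V[G][\neg a\wedge\tau]$ and $V[G][\neg a'\wedge\tau]$ are mutually generic extensions of $V[G][c\wedge\tau]$. By Fact \ref{fact:mutual}, $b\in V[G][c\wedge\tau]$, that is, $a\vee a'\in I$. So $I$ is a proper ideal.

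Let $U$ be an ultrafilter on $\bB$ disjoint from $I$. As $\bB$ is atomless, it has a maximal antichain $A$ disjoint from $U$. Then $\{X\subseteq A\mid\bigvee X\in U\}$ is a nonprincipal ultrafilter on $A$. We have $|A|\leq\mu$, and there is still no measurable cardinal $\leq\mu$, since $\mu$ is a singular strong limit and $\bD$ is $\lambda$-closed. So this ultrafilter contains a decreasing sequence $\langle X_n\mid n<\omega\rangle$ with empty intersection. Let $a_n=\bigvee X_n$. The sequence belongs to $V$ by the closure of $\bD$.
\end{proof}

Return to $V$. Fix a $\bP$-name $\dot\cT$, a $\bD$-name $\dot b$, and a condition $(p^*,t^*)\in\bD$ forcing that $\dot b$ is a cofinal branch of the $\lambda$-tree $\dot\cT$ and that $\langle a_n\mid n<\omega\rangle$ is as in Claim \ref{claim:an}.

\begin{claim}\label{claim:split}
Let $(p,t),(p,t')\leq(p^*,t^*)$ in $\bD$ and let $n<\omega$. There are $q<p$ and strings $u,u'$ such that:
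\begin{enumerate}
\item $(q,t\cat u)$ and $(q,t'\cat u')$ belong to $\bD$.
\item $\neg a_n\wedge u=\neg a_n\wedge u'$.
\item For some $\gamma<\gamma_q$, these two conditions force different values on $\dot b(\gamma)$.
\end{enumerate}
\end{claim}
\begin{proof}
First we find $\gamma<\lambda$ and two extensions $(p_1,t\cat u_0)$, $(p_1,t\cat u_1)$ of $(p,t)$ that satisfy $\neg a_n\wedge u_0=\neg a_n\wedge u_1$ and force different values on $\dot b(\gamma)$.

Suppose that there are none, and pass to a generic extension with $p\in G$ and $t\subseteq\tau$. Call $(p_1,t\cat u)\leq(p,t)$ \emph{admissible} if $p_1\in G$ and $\neg a_n\wedge(t\cat u)\subseteq\neg a_n\wedge\tau$. Consider two admissible conditions. Their first coordinates are comparable. By \eqref{eq:tails}, we can extend the shorter one by the tail of the longer one. We get two conditions with the same first coordinate whose strings have the same meet with $\neg a_n$. By our assumption, they do not force different values on any $\dot b(\gamma)$. All extensions of $(p,t)$ in the generic filter are admissible, so $b(\gamma)$ is the unique value forced by an admissible condition. This defines $b$ in $V[G][\neg a_n\wedge\tau]$, a contradiction.

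By \eqref{eq:tails}, $(p_1,t'\cat u_0)\in\bD$. Extend it to a condition $(q,t'\cat u_0\cat w)$ that decides $\dot b(\gamma)$, with $\gamma_q>\gamma,\gamma_p$. Choose $i<2$ such that $(p_1,t\cat u_i)$ forces a different value. Then $u=u_i\cat w$ and $u'=u_0\cat w$ are as required, again by \eqref{eq:tails}.
\end{proof}

We now build a decreasing sequence in $\bP$ in $\omega$ stages. During stage $n$ we maintain a current condition $p$ and current strings $t_\sigma$, for $\sigma\in\prod_{i\leq n}\mu_i$, such that $(p,t_\sigma)\leq(p^*,t^*)$ in $\bD$. We start with $p=p^*$ and $t_\emptyset=t^*$. At the beginning of stage $n$, the string $t_\sigma$ is a copy of the final value of $t_{\sigma\restriction n}$.

In stage $n$ we go through all pairs $\sigma\neq\sigma'$ in $\prod_{i\leq n}\mu_i$, in order type $\mu_n$. To handle a pair, apply Claim \ref{claim:split} to $(p,t_\sigma)$, $(p,t_{\sigma'})$ and $n$. Replace $p$ by $q$, append $u'$ to $t_{\sigma'}$, and append $u$ to all the other current strings. This is legitimate by \eqref{eq:tails}. At limit steps, including the end of the stage, take unions of the strings and apply Lemma \ref{lem:limit} to the resulting $\mu_n$ many strings.

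Let $\delta<\lambda$ be the supremum of the heights reached. For $f\in\prod_n\mu_n$, let $t_f$ be the union of the final values of the strings $t_{f\restriction n}$. It has length $\delta$.

Fix $n$. At every step of a stage $m\geq n$, all the appended tails have the same meet with $\neg a_m$, and hence with $\neg a_n$. Therefore
\[f\restriction n=f'\restriction n\quad\Longrightarrow\quad\neg a_n\wedge t_f=\neg a_n\wedge t_{f'}.\]
So $\neg a_n$ forces that the strings $t_f$ have at most $\mu_n$ distinct interpretations. Since $\bigvee_n\neg a_n=1$, Lemma \ref{lem:limit} applies to $E=\{t_f\mid f\in\prod_n\mu_n\}$. It gives a single lower bound $p$ of the sequence such that $(p,t_f)\in\bD$ for \emph{every} $f$.

Let $G$ be generic with $p\in G$, and work in $V[G]$. For each $f$, extend $t_f$ in $\bT$ to decide $\dot b(\delta)$. If $f\neq f'$, then $t_f$ and $t_{f'}$ force different values on $\dot b(\gamma)$ for some $\gamma<\delta$, so the two nodes on level $\delta$ are different. Thus this level of $\cT$ has at least $\lambda$ nodes, a contradiction.
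\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
Let $G\subseteq\bP$ be generic. By Lemma \ref{lem:souslin} and the choice of $\bB$, every atomless forcing of size less than $\mu$ adds a $\lambda$-Souslin tree over $V[G]$. Let $\cT\in V[G]$ be a $\lambda$-tree. An extension of $V[G]$ by $\bT$ is an extension of $V$ by the $\lambda$-closed forcing $\bD$, so it contains a cofinal branch of $\cT$. By Lemma \ref{lem:branch}, this branch is in $V[G]$.
\end{proof}

\begin{remark}
The forcing $\bT$ is the tree of names for the nodes of $\dot S$, a construction that also appears in \cite{HayutMuller}. If $\lambda$ were inaccessible and $|\bB|<\lambda$, then $\bT$ would itself be a $\lambda$-Aronszajn tree in $V[G]$. Here its levels have size at least $\mu^{\aleph_0}\geq\lambda$, so it does not contradict the tree property.
\end{remark}

\section{Down to \texorpdfstring{$\aleph_{\omega+1}$}{aleph omega+1}}\label{sec:down}
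We turn to Theorem \ref{thm:closed}. The model is the standard one of \cite{Neeman, HMdestruct}. The obstacle is that a closed forcing defined \emph{after} the collapses need not preserve the generic supercompactness used in the usual proof. We will move it in front of the relevant collapses using Fact \ref{fact:term}, find a branch in the larger model, and pull the branch back by the following lemma.

\begin{lemma}\label{lem:descent}
Let $\bB$ be a complete subalgebra of a complete Boolean algebra $\bB^*$, with $|\bB^*|<\mu$. Let $g\times F$ be generic for $\bB^*\times\Col(\lambda,X[\bB])$, and let $f=F^g$. If $\cT\in V[g][f]$ is a $\lambda$-tree, then every cofinal branch of $\cT$ in $V[g][F]$ belongs to $V[g][f]$.
\end{lemma}
\begin{proof}
Let $b$ be such a branch. For $a\in\bB$ and $x\in X[\bB]$, let $x|a$ be the function $\xi\mapsto a\wedge x(\xi)$. Extend this notation pointwise to sequences. Let $\bR=\Col(\lambda,X[\bB])$ and $\bR_a=\{r|a\mid r\in\bR\}$. The map $r\mapsto(r|a,r|\neg a)$ is a dense embedding of $\bR$ into $\bR_a\times\bR_{\neg a}$, and $\bR_{\neg a}$ is $\lambda$-closed in $V[F|a]$. If $a\in g$, then $f$, and hence $\cT$, belongs to $V[F|a][g]$. By Lemma \ref{lem:MS} applied in $V[F|a]$,
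\begin{equation}\label{eq:local}
b\in V[F|a][g]\quad\text{for every }a\in g\cap\bB.
\end{equation}

Choose a name $\dot b$ and a condition $(s,r)$ in the generic filter forcing \eqref{eq:local}. By the closure of $\bR$ and a density argument, we may assume the following. For all $a\in\bB$ and all nonzero $s'\leq s\wedge a$, there are a nonzero $s''\leq s'$ and a $\bB^*\times\bR_a$-name $\dot b'$ such that $(s'',r)\Vdash\dot b=\dot b'$. Indeed, there are fewer than $\mu$ pairs $(a,s')$, and each is handled by one extension of $r$.

Call $(s_0,r_0)\leq(s,r)$ \emph{admissible} if $s_0\in g$ and $r_0^g\subseteq f$. As in Claim \ref{claim:split}, it suffices to show that two admissible conditions $(s_0,r_0)$ and $(s_1,r_1)$ never force different values on $\dot b(\gamma)$. For then $b$ is definable in $V[g][f]$.

Suppose that they do. Extending the shorter sequence by the tail of the longer one, we may assume that $\len r_0=\len r_1$. Let $a\in\bB$ be the Boolean value of ``$r_0^{\dot g}=r_1^{\dot g}$''. Then $a\in g$ and $r_0|a=r_1|a$. Take $s''$ and $\dot b'$ as above for $s'=s_0\wedge s_1\wedge a$. The conditions $(s'',r_0)$ and $(s'',r_1)$ force different values on $\dot b'(\gamma)$. But $\dot b'$ is a $\bB^*\times\bR_a$-name, and the two conditions have the same projection to this forcing, a contradiction.
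\end{proof}

Let $\kappa=\kappa_0<\kappa_1<\cdots$ be supercompact cardinals, and from now on let $\mu=\sup_n\kappa_n$ and $\lambda=\mu^+$. By iterating Laver's preparation \cite{Laver}, we may assume that each $\kappa_n$ remains supercompact after every $\kappa_n$-directed closed forcing. Let
\[\bM=\prod_{n<\omega}\Col(\kappa_n,{<}\kappa_{n+1})\]
with full support, and let $M\subseteq\bM$ be generic. We write $\bM_{<k}$, $\bM_{\geq k}$, $M_{<k}$ and $M_{\geq k}$ for the natural factors. In $V[M]$ we have $\kappa_n=\kappa^{+n}$, the cardinal $\mu=\kappa^{+\omega}$ is a strong limit, and $\lambda=\mu^+$. For an infinite cardinal $\rho<\kappa$, let
\[\bL_\rho=\Col(\omega,\rho^{+\omega})\times\Col(\rho^{+\omega+1},{<}\kappa).\]
This forcing is the same in $V$ and $V[M]$. It has size $\kappa$ and turns $\kappa$ into $\aleph_2$. So after forcing with it over $V[M]$, the cardinal $\mu=\aleph_\omega$ is a strong limit and $\lambda=\aleph_{\omega+1}$. Thus Theorem \ref{thm:closed} reduces to the next lemma.

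\begin{lemma}\label{lem:rho}
There is $\rho<\kappa$ such that, over $V[M]$, the forcing $\bL_\rho$ forces that the tree property holds at $\lambda$ in every extension by a $\lambda$-closed forcing.
\end{lemma}
\begin{proof}
Assume otherwise. By weak homogeneity, each $\bL_\rho$ forces that some $\lambda$-closed forcing $\bQ$ forces the existence of a $\lambda$-Aronszajn tree. In $V[M]$, choose $\theta=\theta^\lambda$ large enough to bound the sizes of these forcing notions. By Lemma \ref{lem:MS}, the tree remains Aronszajn after a further forcing with $\Col(\lambda,\theta)$. So by Fact \ref{fact:absorb}, for every $\rho$, the iteration $\bL_\rho\ast\dot\Col(\lambda,\theta)$ forces that there is a $\lambda$-Aronszajn tree.

In $V[M]$, let $\bB_\rho=\RO(\bL_\rho)$ and fix bijections $h_\rho\colon\theta\to\theta[\bB_\rho]$. Let $f$ be generic for $\Col(\lambda,\theta)$ over $V[M]$, and let $W_0=V[M][f]$. If $g\subseteq\bL_\rho$ is generic over $W_0$, then by Fact \ref{fact:term} the function
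\[f_\rho=(h_\rho\circ f)^g\]
is generic over $V[M][g]$ for $\Col(\lambda,\theta)$. Hence we can choose, in $W_0$, a sequence of $\bL_\rho$-names $\dot\cT_\rho$ such that $\dot\cT_\rho$ is forced to be a $\lambda$-tree that belongs to $V[M][g][f_\rho]$ and has no cofinal branch in that model.

Let $J=\{(\rho,l)\mid\rho<\kappa,\ l\in\bL_\rho\}$. For $i=(\rho,l)\in J$ and $v,w\in\lambda\times\mu$, write $v<_iw$ if $l$ forces that $v$ is below $w$ in $\dot\cT_\rho$. Each $<_i$ is transitive, and the $<_i$-predecessors of any point form a $<_i$-chain.

The next two claims are the narrow system argument of \cite{MagidorShelah, Sinapova, Neeman}, in the form given in \cite[Section 3]{HMdestruct}. The only change is that the second claim is proved in a larger model than the first.

\begin{claim}\label{claim:narrow}
In $W_0$ there are $m<\omega$ and an unbounded $I\subseteq\lambda$ such that for all $\alpha<\beta$ in $I$ there are $i\in J$ and $\xi,\zeta<\kappa_m$ with $(\alpha,\xi)<_i(\beta,\zeta)$.
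\end{claim}
\begin{proof}
The model $W_0$ is an extension of $V$ by a $\kappa$-directed closed forcing, so there is a $\lambda$-supercompact embedding $j\colon W_0\to N$ with critical point $\kappa$. Let $\dot\cT^*$ be the $\kappa$-th entry of $j(\langle\dot\cT_\rho\mid\rho<\kappa\rangle)$. In $N$, it is a $\Col(\omega,\mu)\times\Col(\lambda,{<}j(\kappa))$-name for a $j(\lambda)$-tree. Let $\delta=\sup j[\lambda]<j(\lambda)$.

By recursion on $\alpha<\lambda$, choose $\xi_\alpha<j(\mu)$ and a condition $(c_\alpha,q_\alpha)$ forcing that $(j(\alpha),\xi_\alpha)$ is below $(\delta,0)$ in $\dot\cT^*$. By the closure of the second factor and of $N$, we can make the conditions $q_\alpha$ decreasing. There are an unbounded $I\subseteq\lambda$, a condition $c$ and $m<\omega$ such that $c_\alpha=c$ and $\xi_\alpha<j(\kappa_m)$ for all $\alpha\in I$. If $\alpha<\beta$ are in $I$, then $(c,q_\beta)$ forces that $(j(\alpha),\xi_\alpha)$ is below $(j(\beta),\xi_\beta)$. The claim follows by elementarity.
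\end{proof}

Restrict the relations $<_i$ to $I\times\kappa_m$. Let $k=m+3$ and $V'=V[M_{\geq k}]$, so that $V[M]=V'[M_{<k}]$. In $V'$, let $\bB=\RO(\bM_{<k})$. By Fact \ref{fact:term}, in a forcing extension of $W_0$ there is a function $F$, generic over $V[M]$ for $\Col(\lambda,\theta[\bB])^{V'}$, whose interpretation by $M_{<k}$ is $f$. Let
\[W_1=V'[F][M_{<k}]\supseteq W_0.\]

\begin{claim}\label{claim:chain}
In $W_1$, some relation $<_i$ has a chain that meets unboundedly many levels.
\end{claim}
\begin{proof}
The model $V'[F]$ is an extension of $V$ by a $\kappa_k$-directed closed forcing. Let $j$ be a $\lambda$-supercompact embedding of $V'[F]$ with critical point $\kappa_k$. Then $j(\bM_{<k})\cong\bM_{<k}\times\bC$, where $\bC=\Col(\kappa_{k-1},[\kappa_k,j(\kappa_k)))^{V'[F]}$.

Let $\chi=\kappa_{m+1}<\kappa_{k-1}$. Force over $W_1$ with the full support power $\bC^\chi$, computed in $V'[F]$, and let $\langle K_\sigma\mid\sigma<\chi\rangle$ be the generic filters. In $V'[F]$, the forcing $\bM_{<k-1}$ is $\kappa_{k-1}$-c.c., and $\Col(\kappa_{k-1},{<}\kappa_k)\times\bC^\chi$ is $\kappa_{k-1}$-closed. By Easton's lemma, we have added no $\chi$-sequences of ordinals to $W_1$. So $\chi$ remains a cardinal and $\cf\lambda>\chi$.

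In $W_1[K_\sigma]$, the embedding $j$ lifts to an embedding $j_\sigma$ with domain $W_1$. It fixes $J$ and $\kappa_m$, as well as their elements. Pick $\gamma_\sigma\in j_\sigma(I)$ above $\sup j[\lambda]$. For $i\in J$ and $\zeta<\kappa_m$, let
\[b^\sigma_{i,\zeta}=\{(\alpha,\xi)\in I\times\kappa_m\mid(j(\alpha),\xi)\mathrel{j_\sigma(<_i)}(\gamma_\sigma,\zeta)\}\in W_1[K_\sigma].\]
By elementarity, each $b^\sigma_{i,\zeta}$ is a downward closed $<_i$-chain. By Claim \ref{claim:narrow}, for each $\sigma$, every level in $I$ meets one of these chains.

Suppose that $b^\sigma_{i,\zeta}\cap b^{\sigma'}_{i,\zeta}$ is bounded for all $i,\zeta$ and all $\sigma\neq\sigma'$. Since $\cf\lambda>\chi$, there is $\alpha\in I$ above all these bounds. For each $\sigma$, choose $(i,\zeta,\xi)$ with $(\alpha,\xi)\in b^\sigma_{i,\zeta}$. There are only $\kappa_m<\chi$ such triples, so two ordinals $\sigma$ receive the same one. This contradicts the choice of $\alpha$.

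So some $b^\sigma_{i,\zeta}\cap b^{\sigma'}_{i,\zeta}$ with $\sigma\neq\sigma'$ is unbounded. Both chains are equal to the downward closure of this intersection. By Fact \ref{fact:mutual}, their common value belongs to $W_1$.
\end{proof}

Let $i=(\rho,l)$ be given by Claim \ref{claim:chain}, and let $g\subseteq\bL_\rho$ be generic over $W_1$ with $l\in g$. Then $\cT=\dot\cT_\rho^g$ has a cofinal branch $b$ in $W_1[g]=V'[M_{<k}\times g][F]$.

We apply Lemma \ref{lem:descent} twice. First, apply it over $V'$ to $\bB\subseteq\bB^*=\RO(\bM_{<k}\times\bL_\rho)$ and $F$. Since $\cT\in V[M][g][f]$, we get $b\in V[M][g][f]$. Next, apply it over $V[M]$, with both algebras equal to $\bB_\rho$, to the generic function $h_\rho\circ f$. Since $\cT\in V[M][g][f_\rho]$, we get $b\in V[M][g][f_\rho]$. This contradicts the choice of $\dot\cT_\rho$.
\end{proof}

This proves Theorem \ref{thm:closed}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
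Work in the model of Theorem \ref{thm:closed}, and apply Theorem \ref{thm:transfer} with $\mu=\aleph_\omega$. The extension is $\aleph_{\omega+1}$-distributive, so it preserves all cardinals up to $\aleph_{\omega+1}$, and $\aleph_\omega$ remains a strong limit.
\end{proof}

\section{Questions}
The algebra $\bB$ in Section \ref{sec:names} can accommodate only $\mu$ many forcing notions, while there are at least $\lambda$ many of size $\mu$.

\begin{question}
Is it consistent that the tree property holds at $\aleph_{\omega+1}$ and is destroyed by every atomless forcing of size $\aleph_\omega$?
\end{question}

Lemma \ref{lem:branch} matches a countable partition of $\bB$ with a cofinal $\omega$-sequence in $\mu$. We do not know how far this extends to uncountable cofinality.

\begin{question}
Is it consistent that $\aleph_{\omega_1}$ is a strong limit, the tree property holds at $\aleph_{\omega_1+1}$, and $\Add(\omega_1,1)$ destroys it?
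\end{question}

\begin{thebibliography}{99}
\bibitem{Cummings}
J.~Cummings, \emph{Iterated forcing and elementary embeddings}, Handbook of Set Theory, Springer, 2010, 775--883.

\bibitem{CFM}
J.~Cummings, M.~Foreman and M.~Magidor, \emph{Squares, scales and stationary reflection}, J. Math. Log. \textbf{1} (2001), 35--98.

\bibitem{HMdestruct}
Y.~Hayut and M.~Magidor, \emph{Destructibility of the tree property at $\aleph_{\omega+1}$}, J. Symb. Log. \textbf{84} (2019), 621--631. Numbering follows arXiv:1603.05526.

\bibitem{HMladder}
Y.~Hayut and M.~Magidor, \emph{Subcompact cardinals, type omission, and ladder systems}, J. Symb. Log. \textbf{87} (2022), 1111--1129.

\bibitem{HayutMuller}
Y.~Hayut and S.~M\"uller, \emph{Perfect subtree property for weakly compact cardinals}, arXiv:1910.05159.

\bibitem{HLS}
R.~Honzik, C.~Lambie-Hanson and \v{S}.~Stejskalov\'a, \emph{Indestructibility of some compactness principles over models of PFA}, Ann. Pure Appl. Logic \textbf{175} (2024).

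\bibitem{HonzikStejskalova}
R.~Honzik and \v{S}.~Stejskalov\'a, \emph{Indestructibility of the tree property}, J. Symb. Log. \textbf{85} (2020), 467--485.

\bibitem{Kunen}
K.~Kunen, \emph{Saturated ideals}, J. Symb. Log. \textbf{43} (1978), 65--76.

\bibitem{LHS}
C.~Lambie-Hanson and \v{S}.~Stejskalov\'a, \emph{Almost Kurepa Suslin trees and destructibility of the Guessing Model Property}, arXiv:2603.10539.

\bibitem{Laver}
R.~Laver, \emph{Making the supercompactness of $\kappa$ indestructible under $\kappa$-directed closed forcing}, Israel J. Math. \textbf{29} (1978), 385--388.

\bibitem{MagidorShelah}
M.~Magidor and S.~Shelah, \emph{The tree property at successors of singular cardinals}, Arch. Math. Logic \textbf{35} (1996), 385--404.

\bibitem{Neeman}
I.~Neeman, \emph{The tree property up to $\aleph_{\omega+1}$}, J. Symb. Log. \textbf{79} (2014), 429--459.

\bibitem{Rinot}
A.~Rinot, \emph{A cofinality-preserving small forcing may introduce a special Aronszajn tree}, Arch. Math. Logic \textbf{48} (2009), 817--823.

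\bibitem{Sinapova}
D.~Sinapova, \emph{The tree property at $\aleph_{\omega+1}$}, J. Symb. Log. \textbf{77} (2012), 279--290.
\end{thebibliography}
\end{document}
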